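\documentclass[11pt,a4paper]{scrartcl}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\Rp}{\mathbb R_+}
\newcommand{\N}{\mathbb N}
\newcommand{\Prob}{\mathbb P}
\newcommand{\supp}{\operatorname{supp}}

\title{Realising distance distributions by cutting the unit interval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
{\noindent\small Th\"ale and Tuchel proved that an atomless law on
$[0,\infty)$ is the law of the distance between two independent,
identically distributed points of some complete separable metric space
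exactly when the origin lies in its support. We give a short elementary
proof that treats bounded and unbounded laws at once. Distances on the
unit interval are defined by one formula, which produces the prescribed
law for any system of cut points. A monotone iteration then supplies cut
points for which the triangle inequality holds. The argument tolerates
atoms and, combined with a theorem of Gross on discrete laws,
characterises all distance distributions.}
\end{abstract}

\section{Introduction and main results}

Draw two points $X$ and $Y$ independently from a Borel probability
measure $\mu$ on a complete separable metric space $(S,d)$. Their
distance $d(X,Y)$ has a law $\Theta$ on $\Rp=[0,\infty)$. A law obtained
like this is called \emph{feasible}, and $(S,d,\mu)$ is a
\emph{realisation} of it. The \emph{distance problem} is to determine the
feasible laws.

Aldous raised this question for Hilbert spaces \cite{AldousMO}, and the
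version for general metric spaces is due to Aldous, Blanc, and Curien
\cite{ABC}. They observed that every feasible law has the origin in its
support. Indeed, for $\varepsilon>0$, countably many balls of radius
$\varepsilon/2$ cover $S$. One of them has measure $m>0$, and so
$\Theta([0,\varepsilon])\ge m^2>0$. They also exhibited laws with an atom
that meet this condition without being feasible
\cite[Proposition~2.2]{ABC}, and conjectured that no such example has a
density \cite[Problem~1.7]{ABC}.

The support condition was shown to be sufficient for finitely supported
laws in \cite[Theorem~1.4]{ABC} and for all discrete laws by Gross
\cite[Theorem~1.1]{Gross}. Gross also realised the densities on $[0,1]$
that are bounded away from zero and infinity \cite[Theorem~1.2]{Gross}.
The conjecture was then settled by Th\"ale and Tuchel
\cite[Theorem~1.1]{TT}, in the following stronger form.

\begin{theorem}[Th\"ale and Tuchel]\label{thm:main}
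An atomless Borel probability measure $\Theta$ on $\Rp$ is feasible if
and only if $0\in\supp\Theta$.
\end{theorem}

Our purpose is to give a simpler proof of this theorem. The only earlier
proof that we know of is the one in \cite{TT}. It builds compact
components whose internal distance laws are dominated by a part of
$\Theta$, solves a system of quadratic equations for their weights,
subtracts the internal laws from the target, and repeats this on every
dyadic scale before gluing the components. A second gluing deals with
unbounded support. In the proof below, $\Theta$ is never decomposed, no
weights are chosen, and nothing is glued. The measure is always Lebesgue
measure on $[0,1)$, and only the metric depends on $\Theta$.

Atomlessness is used only through $\Theta(\{0\})=0$, and a small change
accommodates an atom at the origin as well. This leads to a full solution
of the distance problem, which answers question~(i) in
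\cite[Section~6]{TT}.

\begin{theorem}\label{thm:general}
A Borel probability measure $\Theta$ on $\Rp$ is feasible if and only if
at least one of the following holds.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item $\Theta((0,\varepsilon))>0$ for every $\varepsilon>0$.
\item $\Theta(\{0\})>0$, and $\Theta$ is concentrated on a countable set.
\end{enumerate}
\end{theorem}

The sufficiency of (b) is due to Gross, and we quote it. It plays no part
in the proof of Theorem~\ref{thm:main}.

The starting point is a model from \cite[Section~1.2, Example~(6)]{Gross},
which also motivates \cite{TT}. Declare the distance between points $x<y$
of $[0,1)$ to be $h(y)$, with $h$ positive and nondecreasing. A suitable
$h$ produces any atomless law, but the space is not separable. We
therefore cut the interval at finer and finer levels, let $N(x,y)$ be the
first level with a cut between $x$ and $y$, and put
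\[
d(x,y)=h\bigl(y-N(x,y)\bigr).
\]
Wherever the cuts are, a quantile transform provides a nondecreasing $h$
for which the distance law is $\Theta$. The triangle inequality holds if
the functions $y\mapsto h(y-k)$ vary little between cuts, so we add cuts
where they vary too much. This changes $h$, and the step has to be
repeated. The key observation is that new cuts can only lower $h$, so that
each required cut moves to the right from one round to the next. The cuts
thus accumulate only from the left. Every point keeps an uncut interval to
its right at each level, and this gives separability.

Several ingredients come from earlier work. Hierarchical distances appear
in the trees of \cite{ABC} and the sequence spaces of
\cite[Section~2]{Gross}. Correcting a distance law by a quantile transform
is the method of \cite[Section~3]{Gross}, where the transform has to be
subadditive. The closest precedent is \cite[Lemma~3.1]{TT}. From it we take
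the idea of letting the distance depend on the separation level and on just
one of the two points, and of deriving the triangle inequality from
oscillation bounds on finer cells. Varying a measurable metric over a fixed
probability space is Vershik's point of view, see \cite{VPZ}. What we add
is the use of one transform for all levels together, and the monotone
iteration that adapts the cuts to it.

Section~\ref{sec:aux} recalls some standard facts.
Section~\ref{sec:construction} describes the construction, and
Section~\ref{sec:atomless} completes the proof of Theorem~\ref{thm:main}.
The remaining sections are supplements. Section~\ref{sec:general} proves
Theorem~\ref{thm:general}, and Section~\ref{sec:geometry} recovers the
result of \cite{TT} that the metric can be taken within any factor $L>1$
of an ultrametric.

\section{Notation and auxiliary results}\label{sec:aux}

Throughout, $\N=\{1,2,\ldots\}$ and $I=[0,1)$. Unless stated otherwise,
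$U$ and $V$ are independent and uniformly distributed on $I$.

\subsection{Quantile functions}

For a Borel probability measure $\Theta$ on $\Rp$, let
\[
Q(p)=\inf\{t\ge0:\Theta([0,t])>p\},\qquad 0\le p<1.
\]
This function is finite, nondecreasing and right-continuous, and $Q(U)$
has law $\Theta$. Moreover, $Q(0)=\min\supp\Theta$, and $Q(p)>0$ whenever
$p>\Theta(\{0\})$. We also use the probability integral transform: if a
real random variable $T$ has a continuous distribution function $G$, then
$G(T)$ is uniformly distributed.

\subsection{Passing to the completion}

Completeness can be left to the end, by the following standard argument
(compare \cite[Corollary~3.2]{TT}).

\begin{lemma}\label{lem:completion}
Let $d$ be a metric on $I$ which is a Borel function on $I\times I$, and
suppose that $(I,d)$ is separable. If $U$ and $V$ are independent with any
common Borel law on $I$, then the law of $d(U,V)$ is feasible.
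\end{lemma}

\begin{proof}
The completion $S$ of $(I,d)$ is separable, and each of its open sets is a
countable union of balls centred in $I$. Such a ball meets $I$ in a Borel
set, because $d$ is Borel. Hence the inclusion $\iota:I\to S$ is
measurable. The random elements $\iota(U)$ and $\iota(V)$ of $S$ are
independent, have the same law, and are at distance $d(U,V)$.
\end{proof}

\section{The cutting construction}\label{sec:construction}

Fix a Borel probability measure $\Theta$ on $\Rp$ with quantile function
$Q$. Let $D_n=\{i2^{-n}:i=1,\ldots,2^n-1\}$. A \emph{cut system} is a
sequence $Z=(Z_n)_{n\in\N}$ of countable sets with
\[
D_n\subseteq Z_n\subseteq[2^{-n},1].
\]
For $x<y$ in $I$, define the separation level
\[
N(x,y)=N(y,x)=\min\{n\in\N:(x,y]\cap Z_n\ne\varnothing\}.
\]
It is finite because $D_n\subseteq Z_n$, and it is a Borel function because
the sets $Z_n$ are countable. Put
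\[
T=\max\{U,V\}-N(U,V),\qquad G(s)=\Prob(T\le s),
\]
where $T$ is defined outside the null event $\{U=V\}$. For $s<0$ we have
$G(s)<1$, since $T=V-1>s$ whenever $U<1/2$ and $V>\max\{1/2,1+s\}$. We may
therefore define
\begin{equation}\label{eq:d}
h(s)=Q(G(s)),\quad s<0,\qquad
d(x,y)=d(y,x)=h\bigl(y-N(x,y)\bigr),\quad x<y,
\end{equation}
and $d(x,x)=0$. The Borel function $d$ need not be a metric, but it always
has the right law.

\begin{lemma}\label{lem:law}
For every cut system, $h$ is nondecreasing and right-continuous, and
$d(U,V)$ has law $\Theta$. Moreover,
\begin{equation}\label{eq:bounds}
Q(4^{-n})\le h(-n)\le Q(2^{-n}),\qquad n\in\N.
\end{equation}
\end{lemma}

\begin{proof}
The fractional part of $T$ is $\max\{U,V\}$, so the law of $T$ has no atoms
and $G$ is continuous. Thus $h$ inherits monotonicity and right-continuity
from $Q$. Also $G(T)$ is uniform, and so $d(U,V)=Q(G(T))$ has law $\Theta$.

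Next, $G(-n)=\Prob(N(U,V)>n)$. Distinct points of $[0,2^{-n})$ have
separation level greater than $n$. Conversely, points with separation level
greater than $n$ lie in the same dyadic interval of length $2^{-n}$. Hence
$4^{-n}\le G(-n)\le2^{-n}$, which gives \eqref{eq:bounds}.
\end{proof}

We now choose the cuts so that they control the function $h$ which they
themselves define.

\begin{lemma}\label{lem:cuts}
For any positive numbers $\varepsilon_1,\varepsilon_2,\ldots$ there is a
cut system with the following properties for every $n\in\N$.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item The set $Z_n$ contains no infinite strictly decreasing sequence.
\item If $2^{-n}\le y<z<1$ and $(y,z]\cap Z_n=\varnothing$, then
\[
h(z-k)-h(y-k)\le\varepsilon_n,\qquad k=1,\ldots,n.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We define cut systems $Z^1,Z^2,\ldots$, and write $N_j,T_j,G_j,h_j$ for the
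objects associated with $Z^j$. Start with $Z^1_n=D_n$. Given $Z^j$, let
\[
c_{n,k}(i,j)=\inf\{t\in[2^{-n},1):h_j(t-k)\ge i\varepsilon_n\},
\qquad 1\le k\le n,\quad i\in\N,
\]
with $\inf\varnothing=1$, and put
\[
Z^{j+1}_n=Z^j_n\cup\{c_{n,k}(i,j):1\le k\le n,\ i\in\N\}.
\]
The sets $Z_n=\bigcup_jZ^j_n$ form a cut system, with associated objects
$N,T,G,h$.

For each pair $x<y$, the integers $N_j(x,y)$ are nonincreasing in $j$ and
eventually equal to $N(x,y)$. Therefore $T_j\uparrow T$, and
$G_j(s)\downarrow G(s)$ for every $s$. Since $Q$ is nondecreasing and
right-continuous,
\begin{equation}\label{eq:monotone}
h_j(s)\downarrow h(s),\qquad s<0.
\end{equation}
In particular, $c_{n,k}(i,j)$ is nondecreasing in $j$. By its definition it
is also nondecreasing in $i$.

Suppose that (i) fails. As $D_n$ is finite and $k$ takes finitely many
values, there is a strictly decreasing sequence of the form
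$c_{n,k}(i_\ell,j_\ell)$, $\ell\in\N$, with $k$ fixed. Every sequence in
$\N$ has a nondecreasing subsequence. Using this twice, as in the usual
proof of Dickson's lemma, we find a subsequence along which both $i_\ell$
and $j_\ell$ are nondecreasing. Along it $c_{n,k}(i_\ell,j_\ell)$ is
nondecreasing, a contradiction.

For (ii), let $2^{-n}\le y<z<1$ and suppose that
$h(z-k)-h(y-k)>\varepsilon_n$ for some $k\le n$. By \eqref{eq:monotone},
the same inequality holds for some $h_j$. Hence there is an $i\in\N$ with
\[
h_j(y-k)<i\varepsilon_n\le h_j(z-k).
\]
Since $h_j$ is nondecreasing and right-continuous,
$y<c_{n,k}(i,j)\le z$. Thus $(y,z]$ meets $Z_n$.
\end{proof}

\section{The atomless case}\label{sec:atomless}

Property (ii) of Lemma~\ref{lem:cuts} yields the triangle inequality, and
property (i) yields separability.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We saw in the introduction that the support condition is necessary.
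Conversely, let $\Theta(\{0\})=0$ and $0\in\supp\Theta$. Then $Q>0$ on
$(0,1)$, and $Q(p)\to0$ as $p\downarrow0$. Apply Lemma~\ref{lem:cuts} with
any numbers
\[
0<\varepsilon_n\le Q(4^{-n-1}),
\]
and define $d$ by \eqref{eq:d}. For $x<y$, the lower bound in
\eqref{eq:bounds} gives
\begin{equation}\label{eq:lower}
d(x,y)\ge h\bigl(-N(x,y)\bigr)\ge Q\bigl(4^{-N(x,y)}\bigr)>0.
\end{equation}

To check the triangle inequality, let $x<y<z$ and put $k=N(x,z)$. Since
$(x,z]=(x,y]\cup(y,z]$, we have $k=\min\{N(x,y),N(y,z)\}$. As $h$ is
nondecreasing, $d(x,z)=h(z-k)$ is the largest of the three distances. It
therefore suffices to show that $d(x,z)\le d(x,y)+d(y,z)$. If $N(y,z)=k$,
this holds because $d(x,z)=d(y,z)$. Otherwise $N(x,y)=k$ and $N(y,z)=n+1$
for some $n\ge k$. Then $(x,y]$ meets $Z_k$, so that
$y\ge2^{-k}\ge2^{-n}$, while $(y,z]$ misses $Z_n$. By
Lemma~\ref{lem:cuts}(ii) and \eqref{eq:lower},
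\[
d(x,z)-d(x,y)=h(z-k)-h(y-k)\le\varepsilon_n\le Q(4^{-n-1})\le d(y,z).
\]
Hence $d$ is a metric.

To check separability, fix $x\in I$ and $n\in\N$. By
Lemma~\ref{lem:cuts}(i), none of the sets $Z_1,\ldots,Z_n$ accumulates at
$x$ from the right. So there is a rational $y\in(x,1)$ with $N(x,y)>n$, and
\eqref{eq:bounds} gives
\begin{equation}\label{eq:upper}
d(x,y)\le h(-n)\le Q(2^{-n}).
\end{equation}
The right-hand side tends to zero as $n\to\infty$, so the rationals are
dense in $(I,d)$.

By Lemma~\ref{lem:law}, $d(U,V)$ has law $\Theta$, and
Lemma~\ref{lem:completion} shows that this law is feasible.
\end{proof}

\section{The general case}\label{sec:general}

An atom of $\Theta$ at the origin is produced by placing an atom at the
left endpoint of $I$. For condition (b) we use \cite[Theorem~1.1]{Gross}:
a probability measure on $\Rp$ that is concentrated on a countable set and
has the origin in its support is feasible.

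\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $(S,d,\mu)$ realise $\Theta$, and suppose that (a) fails, say
$\Theta((0,\varepsilon))=0$. Two points of $\supp\mu$ at a distance in
$(0,\varepsilon)$ would have neighbourhoods of positive measure with all
mutual distances in $(0,\varepsilon)$, which is impossible. Thus distinct
points of $\supp\mu$ are at least $\varepsilon$ apart. Since $S$ is
separable, $\supp\mu$ is countable and has full measure. So $\Theta$ is
concentrated on a countable set, and
$\Theta(\{0\})=\sum_x\mu(\{x\})^2>0$. This is (b).

Conversely, (b) is sufficient by the theorem of Gross. Assume (a), and put
$\theta=\Theta(\{0\})<1$. Then $Q=0$ on $[0,\theta]$ and $Q>0$ on
$(\theta,1)$. We repeat the construction, now letting each of $U$ and $V$
be $0$ with probability $\sqrt\theta$ and uniform on $I$ otherwise. The
event $\{U=V\}$ has probability $\theta$, and on it we set $T=-\infty$.

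For the same reasons as before, $G$ is continuous on $\R$ and smaller than
$1$ on $(-\infty,0)$, but now $G(-\infty)=\theta$. Hence $G(T)\ge\theta$,
and $\Prob(G(T)\le p)=p$ for $\theta<p<1$. In other words, $G(T)$ is
distributed as $\max\{W,\theta\}$ with $W$ uniform on $I$. It follows that
$d(U,V)=Q(G(T))$ is distributed as $Q(\max\{W,\theta\})=Q(W)$, and so has
law $\Theta$. The proof of \eqref{eq:bounds} now gives
$Q(a_n)\le h(-n)\le Q(b_n)$, where
\[
a_n=\Prob\bigl(\max\{U,V\}<2^{-n}\bigr),\qquad
b_n=\Prob\bigl(\lfloor2^nU\rfloor=\lfloor2^nV\rfloor\bigr).
\]
Here $\theta<a_n\le b_n<1$ and $b_n\downarrow\theta$, so that $Q(a_n)>0$
and $Q(b_n)\to0$. Lemma~\ref{lem:cuts} and its proof need no change. The
proof in Section~\ref{sec:atomless} then applies with $Q(a_n)$ in place of
$Q(4^{-n})$ and $Q(b_n)$ in place of $Q(2^{-n})$ for every $n$.
\end{proof}

\section{Geometry of the realising spaces}\label{sec:geometry}

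The following statement is part of \cite[Corollary~6.1]{TT}. As there, the
ultrametric is obtained by rounding distances down.

\begin{corollary}
Let $L>1$. Every atomless law $\Theta$ on $\Rp$ with $0\in\supp\Theta$ has
a realisation $(S,d,\mu)$ with $\supp\mu=S$ that carries an ultrametric $u$
satisfying $u\le d\le Lu$.
\end{corollary}

\begin{proof}
In Section~\ref{sec:atomless}, take
$\varepsilon_n=\min\{1,L-1\}\,Q(4^{-n-1})$. For $y\in[2^{-n},1)$ let
$y_n=\sup(Z_n\cap[0,y])$, so that $2^{-n}\le y_n\le y$ and $(y_n,y]$ misses
$Z_n$. Put $u(x,x)=0$ and
\[
u(x,y)=u(y,x)=h(y_n-n),\qquad x<y,\quad n=N(x,y).
\]
Then $u(x,y)\ge Q(4^{-n})$ by \eqref{eq:bounds}, and
Lemma~\ref{lem:cuts}(ii) with $k=n$ gives
\[
u(x,y)\le d(x,y)\le u(x,y)+\varepsilon_n\le Lu(x,y).
\]

Let $x<y<z$ and $k=N(x,z)$. By monotonicity, $u(x,z)=h(z_k-k)$ is the
largest of the three values of $u$. It equals $u(y,z)$ if $N(y,z)=k$.
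Otherwise $N(x,y)=k$ and $y_k=z_k$, so it equals $u(x,y)$. Thus $u$ is an
ultrametric on $I$. It extends by uniform continuity to the completion $S$,
where the same inequalities hold.

Finally, \eqref{eq:upper} holds for all $y>x$ close enough to $x$. Every
ball centred at a point $x\in I$ therefore contains an interval
$[x,x+\delta)$ with $\delta>0$, and so has positive measure. As $I$ is
dense in $S$, the measure has full support.
\end{proof}

The longer construction in \cite{TT} gives further information that is not
part of Theorem~\ref{thm:main} and that we have not reproved. Its spaces
are compact for bounded laws and proper for unbounded ones. Here the sets
$Z_n$ are allowed to be infinite, so the argument does not guarantee either
property.

\end{document}
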